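\documentclass[aps,pra,amsmath,amssymb,onecolumn,notitlepage,nofootinbib]{revtex4-1}

\begin{document}

\newcommand{\br}{\mathbf{r}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\gcl}{\gamma^{\mathrm{cl}}}
\newcommand{\dcl}{\Delta^{\mathrm{cl}}}
\newcommand{\rin}{\rho^{\mathrm{in}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\def\ket#1{|#1\rangle}
\def\bra#1{\langle#1|}

\title{Master equation for collective spontaneous emission to all orders in the atomic recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a master equation for the internal dynamics of $N$ two-level atoms with quantized motion, without assuming that their internal and motional states are uncorrelated. It takes the form of a finite hierarchy of Lindblad equations along classical trajectories. We prove that at order $m$ its error in trace norm is $O(\eta_T^{2m+2})$, where $\eta_T^2$ is the smaller of the squared Lamb-Dicke parameter and the product of the recoil frequency and the observation time. The bound is explicit, polynomial in $N$ and in time, and independent of the initial state. It therefore holds inside and beyond the Lamb-Dicke regime, for slow and fast traps, for any number of excitations, and for distinguishable atoms, bosons and fermions. For analytic couplings the error can be made exponentially small in $1/\eta_T^2$. We also bound the influence of the short-distance cutoff, and obtain closed-form, non-exponential decay laws for Gaussian, Fock and thermal states.
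\end{abstract}

\maketitle

\section{Introduction}

That an atom recoils when it emits light was recognized by Einstein~\cite{Ein17} and demonstrated by Frisch with a sodium beam~\cite{Fri33}. For one atom in free space the recoil leaves the decay law unchanged, since the vacuum looks the same from every position. Motion and spontaneous decay can then be studied separately.

This separation is lost for several atoms. Their emission amplitudes interfere, as Dicke showed~\cite{Dic54}, and both the collective decay rates and the dipole-dipole shifts depend on the interatomic distances~\cite{Leh70}. The internal state thus becomes correlated with the positions, and it acts back on them through recoil and dipole forces. These effects now matter in experiments on subwavelength arrays~\cite{Rui20,Dou26}. Damanet, Braun and Martin~\cite{Dam16} obtained a master equation for the internal state in which the rates and shifts are averaged over an arbitrary motional state, and applied it to indistinguishable atoms in Ref.~\cite{Dam16b}. Their derivation takes the internal and motional states to be uncorrelated at all times, and it comes with no estimate of the resulting error.

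In this paper, we remove that assumption together with the assumption of slow motion. We obtain a master equation which still involves internal operators only, but which can be carried to any order, with a proven error bound. For an observation time $T$, the expansion parameter is
\begin{equation}\label{etaT}
\eta_T^2=\min\big(\eta_0^2,\ \omega_R T\big),\qquad \omega_R=\frac{\hbar k_0^2}{2M},\qquad \eta_0^2=\frac{\omega_R}{\nu},
\end{equation}
with $k_0$ the wave number of the transition, $M$ the atomic mass and $\nu$ the lowest trap frequency. The recoil frequency $\omega_R$ is about $6\times10^{-4}$ times the linewidth $\gamma_0$ for the rubidium D$_2$ line. Hence $\eta_T$ is small over many lifetimes even if the atoms are hot, untrapped, or delocalized over many wavelengths.

The existing methods each cover part of this range. Averaging the couplings is now understood to describe fast motion, while slow motion is described by averaging the solution over frozen positions~\cite{Mor95,Por08,Gui19,Rus21}. Classical trajectories have been used for thermal atoms~\cite{Wei19,Kur23} and for cooling~\cite{Hot19}, without quantum corrections. The usual semiclassical expansion of laser cooling requires a momentum spread much larger than $\hbar k_0$~\cite{Dal85}. The theories of Olmos and Lesanovsky~\cite{Olm25} and of Nielsen \textit{et al.}~\cite{Nie26} keep the spin-motion correlations within the Lamb-Dicke regime. The latter is the closest to our aim, as it connects slow and fast traps, to second order in $\eta_0$ and for at most one excitation and one phonon. Larger displacements have been treated numerically for a single excitation~\cite{Elt25}. For degenerate gases, Lyne \textit{et al.}~\cite{Lyn26} treat many excitations in a purely dissipative model, in the tight-trap and Lamb-Dicke regimes or at short times. To our knowledge, no description of collective emission with a controlled error has been given for all of these situations at once.

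Several of our tools are borrowed. Expansions around classical trajectories are familiar from phase-space methods~\cite{Pol10} and from Egorov's theorem~\cite{Bou02}, including versions for Husimi functions~\cite{Kel13} and for Lindblad equations~\cite{Her25}. Auxiliary density operators go back to Ref.~\cite{Tan89}, and the Husimi function of a bath is sampled in Ref.~\cite{Pol19}. We use the auxiliary oscillators of Arthurs and Kelly~\cite{Art65}, in their negative-mass form~\cite{Tsa12}, and a quantum analogue of Price's formula for Gaussian averages~\cite{Pri58}. The step that yields our bound is to couple these oscillators with a variable strength. This joins classical and quantized motion by a family of completely positive evolutions.

Section II defines the model. In Section III we derive the master equation, and in Section IV we bound its error and examine the role of the cutoff. Section V treats two atoms in Gaussian, Fock and thermal states.

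\section{Model and evolution equation}

The positions $\hat\br_j$ of the $N$ atoms are collected in a vector $\hat\bR$ with components $\hat x_a$, $a=1,\dots,3N$. The external Hamiltonian is
\begin{equation}
H^{\mathrm{ex}}=\sum_a\Big[\frac{\hat p_a^2}{2M}+\frac12M\nu_a^2(\hat x_a-\bar x_a)^2\Big],\qquad \nu_a\geqslant0,\quad \nu=\min_a\nu_a .
\end{equation}
When the electromagnetic field alone is eliminated, under the usual Born-Markov and rotating wave approximations, the joint internal and motional state $\rho$ obeys~\cite{Ber97,Elt25,Nie26}
\begin{gather}
\frac{d\rho}{dt}=-\frac{i}{\hbar}[H^{\mathrm{ex}},\rho]+\cK\rho, \label{joint}\\
\cK\rho=-i[H(\hat\bR),\rho]+\gamma_0\int d\mu(\bn)\Big(S_\bn\rho S_\bn^\dagger-\frac12\{S_\bn^\dagger S_\bn,\rho\}\Big)
\end{gather}
in the rotating frame. Here $d\mu=(3/8\pi)(1-|\bn\cdot\mathbf e_d|^2)\,d\Omega$ is the normalized radiation pattern of a dipole along $\mathbf e_d$, and
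\begin{equation}
S_\bn=\sum_je^{-ik_0\bn\cdot\hat\br_j}\sigma_-^{(j)},\qquad
H(\bR)=\sum_{i\neq j}\Delta(\br_{ij})\,\sigma_+^{(i)}\sigma_-^{(j)}+\sum_jh_j(\br_j),
\end{equation}
with $\br_{ij}=\br_i-\br_j$ and $\sigma_-^{(j)}=\ket{g_j}\bra{e_j}$. The Hermitian $2\times2$ matrices $h_j$ may describe a laser drive, or an anharmonic or state-dependent potential. Equation~(\ref{joint}) is our starting point, and all errors are measured against its exact solution.

For atoms at fixed positions, the decay rates $\gcl(\br)=\gamma_0\int d\mu(\bn)\,e^{ik_0\bn\cdot\br}$ and the dipole-dipole shifts $\dcl$ are given by~\cite{Leh70}
\begin{equation}
\dcl(\br)-\frac i2\gcl(\br)=-\frac{3\gamma_0}{4}e^{i\xi}\Big[\frac{1-c}{\xi}+(1-3c)\Big(\frac{i}{\xi^2}-\frac1{\xi^3}\Big)\Big],
\end{equation}
with $\xi=k_0r$ and $c=|\mathbf e_d\cdot\br|^2/r^2$. As in Ref.~\cite{Dam16}, the singularity at $r=0$ must be regularized. We let $\Delta$ be any real and even regularization of $\dcl$, and assume that $\Delta$ and the $h_j$ are smooth and bounded together with each of their derivatives. Section~\ref{sec:cutoff} bounds the dependence on this choice.

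In the position representation, $\rho(\bR,\bR')$ is an internal operator and $(\cK\rho)(\bR,\bR')=K(\bR,\bR')\rho(\bR,\bR')$, with the kernel
\begin{equation}\label{kernel}
K(\bR,\bR')X=-iH_{\mathrm{eff}}(\bR)X+iXH_{\mathrm{eff}}^\dagger(\bR')+\sum_{i,j}\gcl(\br_j-\br_i')\,\sigma_-^{(j)}X\sigma_+^{(i)}
\end{equation}
and $H_{\mathrm{eff}}=H-\frac i2\sum_{i,j}\gcl(\br_{ij})\sigma_+^{(i)}\sigma_-^{(j)}$. Its diagonal $L(\bR)=K(\bR,\bR)$ is the Lindblad generator of atoms pinned at $\bR$. We seek the internal state $\rin(t)=\tr_{\mathrm{ex}}\,\rho(t)$ for $0\leqslant t\leqslant T$ and for an arbitrary density operator $\rho(0)$. In this notation, the equation of Ref.~\cite{Dam16} reads
\begin{equation}\label{DBM}
\frac{d\rin}{dt}=\langle L(\hat\bR)\rangle_{\mathrm{ex}}\,\rin .
\end{equation}

\section{Master equation for the internal dynamics}\label{sec:ME}

\subsection{Derivation}

\subsubsection{Wave packets and trajectories}

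We work in the interaction picture with respect to $H^{\mathrm{ex}}$, which leaves $\rin$ unchanged. For any length $w_a$, the operator
\begin{equation}
b_a=\frac{\hat x_a(T/2)-\bar x_a}{2w_a}+\frac{iw_a\,\hat p_a(T/2)}{\hbar}
\end{equation}
is an annihilation operator, in terms of which
\begin{equation}
\hat x_a(t)=\bar x_a+f_a(t)b_a+f_a^*(t)b_a^\dagger,\qquad
f_a(t)=w_a\cos\phi_a-\frac{i\hbar}{2Mw_a}\frac{\sin\phi_a}{\nu_a},
\end{equation}
with $\phi_a=\nu_a(t-T/2)$. If $\nu_aT\geqslant1$ we take $w_a^2=\hbar/2M\nu_a$, so that $|f_a|=w_a$. Otherwise we take $w_a^2=\hbar T/4M$, and $|\sin\phi_a|\leqslant\nu_aT/2$ gives $|f_a|^2\leqslant\hbar T/2M$. In both cases
\begin{equation}\label{fbound}
|f_a(t)|\leqslant\ell_T\equiv\eta_T/k_0\qquad(0\leqslant t\leqslant T).
\end{equation}
The coherent states $\ket\alpha$ of the $b_a$, with $\alpha\in\mathbb C^{3N}$, are thus wave packets that remain narrower than $\ell_T$. Their centers follow the classical trajectories $\bR_\alpha(t)$ with components $\bar x_a+2\,\mathrm{Re}[f_a(t)\alpha_a]$. The initial state will enter only through its Husimi function
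\begin{equation}\label{husimi}
Q(\alpha)=\pi^{-3N}\bra\alpha\rho(0)\ket\alpha .
\end{equation}
This is a positive operator on the internal space, and $\int \tr\, Q(\alpha)\,d\alpha=1$.

\subsubsection{Auxiliary oscillators}

To each coordinate we attach an auxiliary mode $c_a$, initially in its vacuum $\ket0$, and we set
\begin{equation}
\hat\bR_\theta(t)=\hat\bR(t)+\sqrt{1-\theta}\;\hat\bu(t),\qquad \hat u_a(t)=f_a^*(t)c_a+f_a(t)c_a^\dagger,\qquad 0\leqslant\theta\leqslant1 .
\end{equation}
Since $[\hat u_a(t),\hat u_a(s)]=-[\hat x_a(t),\hat x_a(s)]$, the commutators of $\hat\bR_\theta$ at different times are $\theta$ times the physical ones. At any one time, $\hat\bR_\theta(t)$ is related to $\hat\bR$ by a linear canonical transformation and a translation, hence by a unitary operator. Substituting it for $\hat\bR$ in $\cK$ therefore gives a bounded Lindblad generator $\cK_\theta(t)$. Its propagator $\mathcal U_\theta(t,s)$ is completely positive and trace preserving. We define
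\begin{equation}
\rin_\theta(t)=\tr_{\mathrm{ex,aux}}\big[\mathcal U_\theta(t,0)\,\rho(0)\otimes\ket0\bra0\big].
\end{equation}

At $\theta=1$ this is the exact internal state. At $\theta=0$, the operator $\hat\bR_\theta(t)$ equals $\bR_\alpha(t)$ with $\alpha_a$ replaced by $b_a+c_a^\dagger$. These are commuting normal operators, and for any bounded function $F$ one has the heterodyne identity~\cite{Art65}
\begin{equation}\label{het}
\bra0F(b+c^\dagger)\ket0=\pi^{-3N}\int F(\alpha)\ket\alpha\bra\alpha\,d\alpha .
\end{equation}
At $\theta=0$ the atoms thus follow classical trajectories with weight $Q(\alpha)$. Our approximation of order $m$ is the Taylor polynomial
\begin{equation}\label{taylor}
\rho^{[m]}(t)=\sum_{n=0}^m\frac1{n!}\,\partial_\theta^n\rin_\theta(t)\Big|_{\theta=0}.
\end{equation}

\subsubsection{Correlation functions}

Suppose for the moment that $\Delta$ and the $h_j$ have compact support; this restriction is lifted in Sec.~\ref{sec:bound}. The kernel then has a Fourier representation
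\begin{equation}\label{fourier}
K(\bR,\bR')=\int e^{i(\bk^+\cdot\bR+\bk^-\cdot\bR')}\,d\tilde K(\bk^+,\bk^-),
\end{equation}
where $\tilde K$ is a finite superoperator-valued measure with finite moments of all orders.

Consider the term of the Dyson series of $\rin_\theta$ with $J$ vertices at times $s_1<\dots<s_J$. Vertex $p$ multiplies the state by $\exp[i\bk_p^+\cdot\hat\bR_\theta(s_p)]$ from the left and by $\exp[i\bk_p^-\cdot\hat\bR_\theta(s_p)]$ from the right. Each exponential is the product of a factor acting on the atoms and a factor $W_p^\pm=\exp[i\sqrt{1-\theta}\,\bk_p^\pm\cdot\hat\bu(s_p)]$. The whole dependence on $\theta$ is therefore contained in the vacuum correlation function
\begin{equation}\label{corr}
\bra0W_1^-\cdots W_J^-\,W_J^+\cdots W_1^+\ket0=e^{-(1-\theta)q},\qquad
q=\frac12\sum_{l,l'}\sum_aC_a(l,l')\,k_{la}k_{l'a}.
\end{equation}
The labels $l,l'$ run over the $2J$ pairs $(p,\pm)$. The function $C_a$ is symmetric, and equals $\bra0\hat u_a(s_l)\hat u_a(s_{l'})\ket0=f_a^*(s_l)f_a(s_{l'})$ when $l=l'$ or when $l$ stands to the left of $l'$ in the product. Explicitly,
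\begin{equation}\label{q}
q=\sum_{a,p}(k_{pa}^++k_{pa}^-)\Big[\frac12|f_a(s_p)|^2(k_{pa}^++k_{pa}^-)+f_a^*(s_p)\sum_{r<p}f_a(s_r)k_{ra}^++f_a(s_p)\sum_{r<p}f_a^*(s_r)k_{ra}^-\Big].
\end{equation}

It follows that $\partial_\theta^n$ inserts a factor $q^n$ in each term of the series. Termwise differentiation is allowed. Indeed, the correlation function~(\ref{corr}) has modulus at most one and $q$ is quadratic in the wave vectors, so the $J$th term is $O[J^{2n}(Ct)^J/J!]$ for some constant $C$, uniformly in $\theta$.

\subsection{Standard form of the master equation}

At $\theta=0$, the Dyson series is the integral over $\alpha$ of the series generated by $L(\bR_\alpha(t))$ and applied to $Q(\alpha)$. For fixed $\alpha$, let us insert in each term of the latter the factor
\begin{equation}
\exp\Big\{\theta q+i\sum_{a,p}\big[v_af_a(s_p)k_{pa}^++v_a'f_a^*(s_p)k_{pa}^-\big]\Big\}.
\end{equation}
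We call the result $\cG_\alpha(t)$ and regard it as a formal power series in $\theta$ and in the $6N$ variables $v_a,v_a'$, with internal operators as coefficients. By the preceding paragraph, the coefficient of $\theta^n$ at $v=v'=0$, integrated over $\alpha$, is the $n$th term of Eq.~(\ref{taylor}).

Differentiation with respect to $t$ places the last vertex at time $t$. Its $v$-dependent factor shifts the two arguments of $K$ by $fv$ and $f^*v'$, the products being taken componentwise. Its contribution to Eq.~(\ref{q}) is obtained from the substitutions
\begin{equation}
k_{a}^++k_{a}^-\to-iD_a,\qquad \sum_rf_a(s_r)k^+_{ra}\to-i\partial_{v_a},\qquad \sum_rf_a^*(s_r)k^-_{ra}\to-i\partial_{v_a'},
\end{equation}
where $D_a=\partial/\partial x_a+\partial/\partial x_a'$ and the sums run over the earlier vertices. We arrive at the master equation
\begin{equation}\label{ME}
\boxed{\;\frac{\partial\cG_\alpha}{\partial t}=\exp\Big[-\theta\sum_aD_a\Big(\frac12|f_a|^2D_a+f_a^*\partial_{v_a}+f_a\partial_{v_a'}\Big)\Big]K\big(\bR_\alpha+fv,\,\bR_\alpha+f^*v'\big)\,\cG_\alpha\;}
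\end{equation}
with $\cG_\alpha(0)=Q(\alpha)$. In Eq.~(\ref{ME}), $D_a$ acts on $K$ only, while $\partial_{v_a}$ and $\partial_{v'_a}$ act on $\cG_\alpha$ only.

Every derivative with respect to $v$ or $v'$ comes with a factor $\theta$, so the right-hand side never lowers the total degree in $(\theta,v,v')$. The $\binom{6N+m+1}{m}$ coefficients of degree at most $m$ therefore obey a closed system of ordinary differential equations. Each obeys the Lindblad equation of pinned atoms, with a source formed from coefficients of lower order in $\theta$, or of the same order in $\theta$ and lower order in $(v,v')$. If $\varrho_\alpha^{(n)}$ denotes the coefficient of $\theta^n$ at $v=v'=0$, then
\begin{equation}\label{readout}
\rho^{[m]}(t)=\sum_{n=0}^m\int\varrho_\alpha^{(n)}(t)\,d\alpha .
\end{equation}

For $m=1$, write $\cG_\alpha=\varrho^{(0)}+\theta\varrho^{(1)}+\sum_a(v_a\chi_a+v_a'\chi_a^\dagger)$. The master equation becomes
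\begin{subequations}\label{first}
\begin{align}
\dot\varrho^{(0)}&=L\varrho^{(0)},\label{zeroth}\\
\dot\chi_a&=L\chi_a+f_a\,(\partial_a^+K)\,\varrho^{(0)},\\
\dot\varrho^{(1)}&=L\varrho^{(1)}-\sum_a\Big[\frac12|f_a|^2(\partial_a^2L)\,\varrho^{(0)}+(\partial_aL)\big(f_a^*\chi_a+f_a\chi_a^\dagger\big)\Big].
\end{align}
\end{subequations}
Here $\partial_a^+=\partial/\partial x_a$ acts on the first argument of $K$, and all kernels are evaluated at $\bR=\bR'=\bR_\alpha(t)$. Initially, $\varrho^{(0)}=Q(\alpha)$ and $\chi_a=\varrho^{(1)}=0$.

The derivatives of $L$ produce traceless operators, so $\rho^{[m]}$ has unit trace for every $m$. It is positive for $m=0$, and positive up to the error derived below for $m\geqslant1$. Equation~(\ref{DBM}) results from Eq.~(\ref{zeroth}) if, for infinitely heavy atoms in a product state, $L$ is further replaced by its mean. This last step already changes the solution by $\frac12t^2(\langle L^2\rangle_{\mathrm{ex}}-\langle L\rangle_{\mathrm{ex}}^2)\rin(0)$ at short times, however slow the motion is.

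\subsection{Distinguishable and indistinguishable atoms}

For distinguishable atoms in a product state, $Q(\alpha)$ is $\rin(0)$ times the product of the single-atom Husimi functions. For indistinguishable atoms, the Hamiltonian and the operators $S_\bn$ commute with permutations, so Eq.~(\ref{joint}) preserves the exchange symmetry. Quantum statistics then enters Eq.~(\ref{ME}) only through the initial condition. If the atoms occupy the single-atom states $\psi_1,\dots,\psi_N$, each with an internal and a motional part, then
\begin{equation}
Q(\alpha)=\pi^{-3N}\ket{\Psi_\alpha}\bra{\Psi_\alpha},\qquad \ket{\Psi_\alpha}=\mathcal N\sum_{P}(\pm1)^P\bigotimes_{j=1}^N\langle\boldsymbol\alpha_j\ket{\psi_{P(j)}} .
\end{equation}
The sum runs over permutations, $\mathcal N$ normalizes the (anti)symmetrized state, and $\boldsymbol\alpha_j\in\mathbb C^3$ refers to atom $j$. The internal and motional parts need not have separate symmetries. For instance, one excited and one ground-state atom in two different orbitals are covered, although their state is not of the product form required in Ref.~\cite{Dam16}.

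\section{General bounds on the error}

\subsection{Truncation error}\label{sec:bound}

For a kernel $F(\bR,\bR')$, let $\|F\|$ be the diamond norm of the map $\rho(\bR,\bR')\mapsto F(\bR,\bR')\rho(\bR,\bR')$, that is, the norm induced by the trace norm $\|\cdot\|_1$ in the presence of any spectator system. It does not change when $\hat\bR$ is replaced by $\hat\bR_\theta(s)$. Let $\partial_y^+=\sum_ay_a\partial/\partial x_a$ and $\partial_y^-=\sum_ay_a\partial/\partial x'_a$. We characterize the couplings by a rate $\Lambda$ and a wave number $\kappa$ such that
\begin{equation}\label{cond}
\sum_{\pm\cdots\pm}\ \sup_{y_1,\dots,y_p\in Y}\big\|\partial_{y_1}^\pm\cdots\partial_{y_p}^\pm K\big\|\leqslant(p-1)!\,\Lambda\kappa^p\qquad(1\leqslant p\leqslant2n),
\end{equation}
where the sum runs over the $2^p$ choices of signs. Two sets $Y$ are useful, and each has its own small parameter $\epsilon$:
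\begin{equation}\label{eps}
\begin{aligned}
&\text{(i)}&&Y=\{\text{the $3N$ coordinate unit vectors}\},&\qquad\epsilon&=\tfrac32N(\kappa\ell_T)^2,\\
&\text{(ii)}&&Y=\{y\in\mathbb C^{3N}:\ |y_a|\leqslant1\ \text{for all }a\},&\epsilon&=\tfrac12(\kappa\ell_T)^2.
\end{aligned}
\end{equation}
The constants $\Lambda$ and $\kappa$ are evaluated in Sec.~\ref{sec:const}. They do not involve the mass, the trap frequencies or the state.

We now estimate $\partial_\theta^n\rin_\theta$. By Eq.~(\ref{corr}), $q^n$ is a sum of products of $2n$ wave vectors, and each of these acts as $-i\partial_a^\pm$ on one vertex. Number the derivatives from $1$ to $2n$, so that those numbered $2i-1$ and $2i$ share the coordinate $a_i$. Grouping the derivatives that act on the same vertex defines a partition $\mathcal P$ of $\{1,\dots,2n\}$. Fix $\mathcal P$, the signs, and the time $s_B$ of the vertex on which each block $B\in\mathcal P$ acts. The factors $C_{a_i}$ are then fixed, and the undifferentiated vertices sum to the propagators $\mathcal U_\theta$ between consecutive times $s_B$. Hence
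\begin{equation}\label{resum}
\partial_\theta^n\rin_\theta(t)=\Big(-\frac12\Big)^n\sum_{\mathcal P}\sum_{\pm\cdots\pm}\int_{[0,t]^{|\mathcal P|}}\!\!ds\sum_{a_1,\dots,a_n}\prod_{i=1}^nC_{a_i}\;
\tr_{\mathrm{ex,aux}}\Big\{\mathcal T\Big[\mathcal U_\theta(t,0)\prod_{B\in\mathcal P}\partial_B\cK_\theta(s_B)\Big]\rho(0)\otimes\ket0\bra0\Big\},
\end{equation}
where $\partial_B$ is the product of the derivatives in $B$, and $\mathcal T$ inserts each vertex in the propagator at its time.

Equation~(\ref{resum}) no longer refers to the Fourier representation, and we can now drop the assumption of compact support. Multiply $\Delta$ and the $h_j$ by a smooth radial function of $\br/r_0$ that equals one near the origin and has compact support, and let $r_0\to\infty$. The couplings and their derivatives remain uniformly bounded and converge pointwise, so the vertices and the propagators converge on every trace-class operator. By dominated convergence, Eqs.~(\ref{readout}) and (\ref{resum}) hold in the limit, as does Taylor's formula
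\begin{equation}\label{rem}
\rin(t)-\rho^{[m]}(t)=\int_0^1\frac{(1-\theta)^m}{m!}\,\partial_\theta^{m+1}\rin_\theta(t)\,d\theta .
\end{equation}

The propagators and the partial trace in Eq.~(\ref{resum}) do not increase the trace norm. In case (i), we use $|C_a|\leqslant\ell_T^2$, and the sums over the $a_i$ give a factor $(3N)^n$. In case (ii), we write $C_a=\ell_T^2z_az_a'$ with $|z_a|,|z'_a|\leqslant1$ and introduce independent random signs $\varepsilon_a=\pm1$, afresh for each pair of derivatives. Since $\overline{\varepsilon_a\varepsilon_b}=\delta_{ab}$,
\begin{equation}
\sum_aC_a\,\partial_a^\pm\partial_a^\pm=\ell_T^2\;\overline{\partial_y^\pm\,\partial_{y'}^\pm},\qquad y_a=\varepsilon_az_a,\quad y'_a=\varepsilon_az'_a,
\end{equation}
so that no factor of $N$ appears. In both cases the sum over the signs $\pm$ factorizes over the blocks, and Eq.~(\ref{cond}) gives
\begin{equation}\label{derbound}
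\big\|\partial_\theta^n\rin_\theta(t)\big\|_1\leqslant\epsilon^n\sum_{\mathcal P}\prod_{B\in\mathcal P}\big[(|B|-1)!\,\Lambda t\big]=\epsilon^n\,(\Lambda t)_{2n},
\end{equation}
with the Pochhammer symbol $(x)_p=x(x+1)\cdots(x+p-1)$. The last equality holds because $(|B|-1)!$ counts the cyclic orders of $B$. The sum thus runs over the permutations of $2n$ elements, with a weight $\Lambda t$ for each cycle.

Inserting Eq.~(\ref{derbound}) into Eq.~(\ref{rem}) yields our main result. \emph{If Eq.~(\ref{cond}) holds with $n=m+1$, then for every initial state and every $t\leqslant T$,}
\begin{equation}\label{main}
\boxed{\;\big\|\rin(t)-\rho^{[m]}(t)\big\|_1\leqslant\frac{\epsilon^{m+1}}{(m+1)!}\,(\Lambda t)_{2m+2}\;}
\end{equation}
Since $\epsilon\propto\eta_T^2$, the error is $O(\eta_T^{2m+2})$. In particular, at fixed $N$ and $t$, Eqs.~(\ref{first}) contain every effect of second order in $\eta_0$, for any number of excitations and phonons. They remain accurate to $O(\omega_R^2T^2)$ when $\eta_0$ is large.

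The power of $\eta_T$ in Eq.~(\ref{main}) cannot be improved. Take two atoms that are free, or in isotropic traps with $\nu T\geqslant1$, so that $|f_a(0)|=\ell_T$. The cooperative part of the initial emission rate is a single vertex with $\bk^++\bk^-=k_0(\bn,-\bn)$, for which $q=\eta_T^2$. The approximation of order $m$ multiplies its exact value by
\begin{equation}
e^{-q}\sum_{n=0}^m\frac{q^n}{n!}=1-\frac{\eta_T^{2m+2}}{(m+1)!}+O(\eta_T^{2m+4}).
\end{equation}

\subsection{Explicit constants}\label{sec:const}

\subsubsection{Arbitrary number of excitations}

Choose $\kappa\geqslant k_0$. Let $\bar\Delta$ and $\bar h$ be such that the partial derivatives of $\Delta$ and of the $h_j$ of order $1\leqslant p\leqslant2n$ are bounded by $(p-1)!\,\bar\Delta\kappa^p$ and $(p-1)!\,\bar h\kappa^p$. Each term of the last sum in Eq.~(\ref{kernel}) is $\gamma_0$ times an average of multiplications by plane waves, so its derivatives of order $p$ have norm at most $\gamma_0k_0^p$.

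Consider case (i). If all signs in Eq.~(\ref{cond}) are equal, the first derivative singles out one atom. At most $N-1$ pairs in $H_{\mathrm{eff}}$, one $h_j$ and $N$ terms of the last sum then contribute. For each of the other $2^p-2$ choices of signs, at most one term of the last sum contributes. The left-hand side of Eq.~(\ref{cond}) is therefore at most
\begin{equation}
\big[3(N-1)+2^p\big]\gamma_0k_0^p+2\big[(N-1)\bar\Delta+\bar h\big](p-1)!\,\kappa^p .
\end{equation}
As $2^p\leqslant4(p-1)!$, condition~(\ref{cond}) always holds with
\begin{equation}\label{LambdaA}
\Lambda=(3N+1)\gamma_0+2(N-1)\bar\Delta+2\bar h .
\end{equation}
For example, over the duration $T=\ln N/(N\gamma_0)$ of a Dicke burst and for a fixed regularization, the error on the full $N$-atom internal state is $O[(\omega_R\ln^3N/\gamma_0)^{m+1}]$.

\subsubsection{Analytic couplings}

Suppose that $\Delta$ and the $h_j$ extend to bounded analytic functions in a strip around real positions. This is so for plane-wave drives, optical lattices, and any bounded $\Delta$ convolved with a Gaussian. By Cauchy's estimates, $\kappa$, $\bar\Delta$ and $\bar h$ can be chosen independently of $n$. For $\Lambda t\leqslant n$, the inequality between geometric and arithmetic means gives $(\Lambda t)_{2n}\leqslant(2n)^{2n}$. With $n!\geqslant(n/e)^n$, the right-hand side of Eq.~(\ref{main}) is then at most $(4e\epsilon n)^n$, where $n=m+1$. Since $4e^2<30$, we obtain for $\epsilon\leqslant1/30$
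\begin{equation}\label{expo}
\big\|\rin(t)-\rho^{[n-1]}(t)\big\|_1\leqslant e^{-n},\qquad n=\Big\lfloor\frac1{30\,\epsilon}\Big\rfloor,\qquad t\leqslant\min(T,n/\Lambda).
\end{equation}
The error is exponentially small in $1/\eta_T^2$. For a given number of trapped atoms, this holds up to a fixed fraction of the time $1/(\eta_0^2\gamma_0)$, which is the scale of motion-limited subradiant lifetimes~\cite{Gui19,Rus21}.

\subsubsection{Few excitations}

Let $h_j=0$ and let the initial state contain at most $n_e$ excitations. All vertices and propagators preserve this property, so the norms may be restricted to this sector. The kernel~(\ref{kernel}) consists of three double sums over $(i,j)$. Suppose that the scalar coefficient of each term satisfies Eq.~(\ref{cond}) in case (ii), with $\Lambda$ replaced by $g_{ij}=g_{ji}$. For unit vectors $\psi,\psi'$ in the sector, we have $\sum_j\|\sigma_-^{(j)}\psi\|^2\leqslant n_e$, and therefore
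\begin{equation}
\sum_{i,j}g_{ij}\,\|\sigma_-^{(i)}\psi'\|\,\|\sigma_-^{(j)}\psi\|\leqslant n_e\max_i\sum_jg_{ij}.
\end{equation}
This sum controls both the matrix elements of the derivatives of $H_{\mathrm{eff}}$ and the trace norm of the derivatives of the last term of Eq.~(\ref{kernel}) applied to $\ket\psi\bra{\psi'}$. Thus Eq.~(\ref{main}) holds in case (ii) with
\begin{equation}\label{LambdaB}
\Lambda=3n_e\max_i\sum_jg_{ij}.
\end{equation}

\subsection{Influence of the cutoff}\label{sec:cutoff}

The constants above are suprema over all configurations, including those in which two atoms nearly touch. They grow as the cutoff is reduced. We now show that, up to terms of arbitrarily high order, only the configurations visited by the classical trajectories matter.

\subsubsection{Comparison of two generators}

Let $\cK$ have an arbitrarily small cutoff. Let $\cK'$ be a substitute that satisfies Eq.~(\ref{cond}), and whose operators $H(\bR)$ and $S_\bn(\bR)$ agree with those of $\cK$ on a set $\Omega$ of configurations. We take $\Omega$ to be the intersection of at most $N^2$ sets $O$, each of which constrains one or two atoms. For a length $\beta$, let $O_\beta$ be the set of configurations that remain in $O$ when every coordinate is shifted by at most $\beta$. Let $Z$ be the set of $\alpha$ whose trajectory stays in all the $O_{4\beta}$ during $[0,T]$, and define
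\begin{equation}
P_{\mathrm{out}}=\int_{\alpha\notin Z}\tr\,Q(\alpha)\,d\alpha,\qquad\delta=\epsilon\,(1+\Lambda T)^2,
\end{equation}
where $\epsilon$ and $\Lambda$ refer to $\cK'$. We assume $\delta\leqslant1$. Below, $C$ denotes constants that depend only on $n$ and $\kappa\beta$.

We first filter the initial state with $\Phi=\pi^{-3N}\int_Z\ket\alpha\bra\alpha\,d\alpha$. Since $0\leqslant\Phi\leqslant1$ and $\tr[(1-\Phi)\rho(0)]=P_{\mathrm{out}}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{gentle}
\|\rho(0)-\Phi\rho(0)\Phi\|_1\leqslant2\sqrt{P_{\mathrm{out}}}.
\end{equation}
Both evolutions are contractions. At a total cost of $4\sqrt{P_{\mathrm{out}}}$, we may therefore start them from $\tilde\rho=\Phi\rho(0)\Phi$.

Next, fix one set $O$ and a time $s$. Let $p_\beta$ be the vacuum probability that one of the (at most six) relevant components of $\hat\bu(s)$ exceeds $\beta$ in modulus. These are Gaussian with variance at most $\ell_T^2$, so $p_\beta\leqslant C\delta^n$. By Eq.~(\ref{het}),
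\begin{equation}
\Phi\leqslant\bra0\,1_{O_{4\beta}}\big(\hat\bR(s)+\hat\bu(s)\big)\ket0 ,
\end{equation}
where $1_{O_{4\beta}}$ is an indicator function. The right-hand side is a function of $\hat\bR(s)$ that does not exceed $p_\beta$ outside $O_{3\beta}$. As $\Phi^2\leqslant\Phi$, the probability of $\hat\bR(s)\notin O_{3\beta}$ in the state $\tilde\rho$ is at most $p_\beta$. By Eq.~(\ref{het}) again, the Husimi function of $\tilde\rho$ gives a weight at most $2p_\beta$ to the trajectories with $\bR_\alpha(s)\notin O_{2\beta}$.

Let $\zeta$ be the indicator function of the complement of $O_\beta$, convolved in each relevant coordinate with a smooth probability density supported in $[-\beta,\beta]$. Then $\zeta=1$ outside $O$, while $\zeta$ and its derivatives vanish on $O_{2\beta}$. We apply Eqs.~(\ref{resum})--(\ref{derbound}) to $\cK'$ and $\tilde\rho$, with $\zeta(\hat\bR_\theta(s))$ as one more vertex at the final time $s$. The $j$th derivative with respect to $\theta$ is bounded by $C\delta^j$. At $\theta=0$, only trajectories with $\bR_\alpha(s)\notin O_{2\beta}$ contribute, which gives an additional factor $2p_\beta$. Taylor's formula of order $n-1$ thus yields $\langle\zeta\rangle\leqslant C\delta^n$. Summing over the sets $O$, the state $\tilde\rho'(s)$ evolved with $\cK'$ has a weight at most $CN^2\delta^n$ outside $\Omega$.

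Finally, let $\Pi$ be the projector on $\Omega$. We have $(\cK-\cK')(\Pi\tilde\rho'\Pi)=0$, and $\|\tilde\rho'-\Pi\tilde\rho'\Pi\|_1\leqslant CN\delta^{n/2}$ as in Eq.~(\ref{gentle}). Duhamel's formula then shows that the solutions $\rho$ and $\rho'$ generated by $\cK$ and $\cK'$ from $\rho(0)$ satisfy
\begin{equation}\label{cut}
\|\rho(t)-\rho'(t)\|_1\leqslant4\sqrt{P_{\mathrm{out}}}+CNt\,\|\cK-\cK'\|\,\delta^{n/2}.
\end{equation}
The physical cutoff appears only in $\|\cK-\cK'\|$, where it multiplies an arbitrarily high power of $\eta_T$.

\subsubsection{Clouds and arrays}

For a cloud, we take for $\Omega$ the configurations with all $r_{ij}$ larger than some distance $r_c$, and we switch $\dcl$ off smoothly below $r_c$. Then $P_{\mathrm{out}}$ is the classical probability of a close encounter. Apart from such encounters, the internal state is independent of the cutoff to all orders in $\eta_T$, in contrast to the averaged shifts of Ref.~\cite{Dam16}.

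For an array with sites $\bar\br_j$ at mutual distances $\bar r_{ij}\geqslant d$, we take $\Omega=\{|\br_j-\bar\br_j|\leqslant d/4\text{ for all }j\}$, and assume $\Delta=\dcl$ for $r\geqslant d/4$. We define $\cK'$ by replacing $\br_j$ with $\bar\br_j+\boldsymbol\varsigma(\br_j-\bar\br_j)$ in $H$ and $S_\bn$. The function $\boldsymbol\varsigma$ is smooth with compact support, satisfies $|\boldsymbol\varsigma|\leqslant d/3$, and is the identity on the ball of radius $d/4$. Each coefficient in the kernel becomes $F(\bar\br_{ij}+\mathbf w)$, where $F=\gcl$ or, for $i\neq j$, $F=\dcl$, and where $\mathbf w$ is a difference of two values of $\boldsymbol\varsigma$.

Multiply $F$ by a fixed smooth function of $\mathbf w$ that equals one for $|\mathbf w|\leqslant2d/3$ and zero for $|\mathbf w|\geqslant3d/4$, and take the Fourier transform in $\mathbf w$. Since $F$ and its derivatives fall off as $1/r$, every absolute moment of this transform is $O[\gamma_0/(1+k_0\bar r_{ij})]$. Each Fourier component is a product of two multiplication operators $e^{\pm i\bk\cdot\boldsymbol\varsigma}$, which equal one outside a compact set and have derivatives bounded by polynomials in $|\bk|$. Hence $\cK'$ has a representation of the form~(\ref{fourier}), so that the derivation applies to it, and Eq.~(\ref{LambdaB}) holds with
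\begin{equation}
\kappa=k_0,\qquad g_{ij}=\frac{C'\gamma_0}{1+k_0\bar r_{ij}},
\end{equation}
where $C'$ depends only on $n$ and $k_0d$. For a chain, the truncation error is therefore
\begin{equation}
O\Big(\big[\eta_T\,(1+n_e\gamma_0t\ln N)\big]^{2m+2}\Big),
\end{equation}
to which Eq.~(\ref{cut}) must be added. For a planar array, $\ln N$ is replaced by $\sqrt N$.

\section{Decay laws for particular motional states}

We now consider two atoms that share one excitation, with $h_j=0$, a fixed regularization, and $\nu_a=\nu$, so that $f_a=f$. The states $\ket\pm=(\ket{eg}\pm\ket{ge})/\sqrt2$ are eigenvectors of $H_{\mathrm{eff}}$ for all positions. The eigenvalues are $\pm\Delta(\br)-\frac i2\Gamma_\pm(\br)$, where $\br=\br_{12}$ and $\Gamma_\pm=\gamma_0\pm\gcl$. The populations $P_\pm=\bra\pm\rin\ket\pm$ thus decouple in Eqs.~(\ref{first}), which can be integrated directly. Using $\mathrm{Im}[f^*(s)f(s')]=\hbar\sin[\nu(s-s')]/2M\nu$, we find
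\begin{equation}\label{Ppm}
P_\pm(t)=\int d\alpha\,\bra\pm Q(\alpha)\ket\pm\;e^{-\int_0^t\Gamma_\pm(\br(s))\,ds}\,(1+A_1+A_2)+O(\eta_T^4),
\end{equation}
where $\br(s)$ is the classical relative trajectory and
\begin{align}
A_1&=\int_0^t|f|^2\,\nabla^2\Gamma_\pm\,ds-\Big|\int_0^tf\,\nabla\Gamma_\pm\,ds\Big|^2,\\
A_2&=\frac{2\hbar}{M}\int_0^tds\int_0^sds'\,\frac{\sin\nu(s-s')}{\nu}\,\nabla\gcl(\br(s))\cdot\nabla\Delta(\br(s')).
\end{align}
The term $A_2$ describes back-action: the dipole force at time $s'$ displaces the atoms, which changes their decay rate at time $s$. It is absent from both the frozen-motion and the fast-motion approximations.

\subsection{Gaussian states}

Let the atoms start in $\ket\pm$ and in a Gaussian motional state. The Husimi function is the Wigner function convolved with vacuum noise. This noise adds to each component of $\br(s)$ a centered Gaussian process with covariance $2\,\mathrm{Re}[f^*(s)f(s')]$. Averaging the exponential in Eq.~(\ref{Ppm}) over the noise multiplies it by $1-A_1+O(\eta_T^4)$, so that
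\begin{equation}
P_\pm(t)=\Big\langle e^{-\int_0^t\Gamma_\pm(\br(s))\,ds}\,(1+A_2)\Big\rangle_{\mathrm{Wigner}}+O(\eta_T^4).
\end{equation}
For trap ground states with a fixed but arbitrary $\eta_0$, the frequency $\nu=\omega_R/\eta_0^2$ and the velocities are $O(\omega_R)$. The velocities have zero mean and are independent of the positions. Therefore
\begin{equation}\label{frozen}
P_\pm(t)=\Big\langle e^{-\Gamma_\pm(\br)t}\Big[1+\frac{2\omega_Rt^3}{3k_0^2}\,\nabla\gcl(\br)\cdot\nabla\Delta(\br)\Big]\Big\rangle_{\mathrm{ex}}+O(\omega_R^2).
\end{equation}
The first term is the frozen-motion approximation~\cite{Por08}. The second is its leading correction, for any Lamb-Dicke parameter.

Closed forms are available for the state $\ket-$ when both traps have the same center. For ground states, this describes two fermions in one orbital, whose decay is inhibited by the Pauli principle. Near the origin, $\Gamma_-\simeq\frac12\gamma_0k_0^2\sum_{u=x,y,z}\mu_uu^2$ with $\mu_u=\int n_u^2\,d\mu$. For a $\pi$ transition, which we assume from now on, $(\mu_x,\mu_y,\mu_z)=(\frac25,\frac25,\frac15)$. Each component of $\br$ has variance $2\eta_0^2/k_0^2$. We first let $\omega_R\to0$ in Eq.~(\ref{frozen}), and then $\eta_0\to0$ at fixed $\tau=\eta_0^2\gamma_0t$. By dominated convergence, the average becomes a Gaussian integral, and
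\begin{equation}\label{ground}
P_-=\Big(1+\frac{4\tau}5\Big)^{-1}\Big(1+\frac{2\tau}5\Big)^{-1/2}.
\end{equation}
In the same limit, Eq.~(\ref{DBM}) gives $e^{-\tau}$. The initial slopes agree, but at $\tau=5$ the two values are $0.12$ and $0.007$. No internal Lindblad equation with constant coefficients can produce the $\tau^{-3/2}$ tail.

\subsection{Harmonic oscillator eigenstates}

Let both atoms occupy the level $\bar n$ of a common trap along $z$, and the ground state along $x$ and $y$. We set $\tilde\eta_0^2=(2\bar n+1)\eta_0^2$ and $\tau=\tilde\eta_0^2\gamma_0t$. We first let $\omega_R\to0$ at fixed $\nu$, $t$ and $\tilde\eta_0$, so that $\bar n\to\infty$, and then $\tilde\eta_0\to0$ at fixed $\tau$ and $\nu t$.

By Eq.~(\ref{main}), the order $m=0$ becomes exact in the first limit. With $T\geqslant1/\nu$, the Husimi function $e^{-|\alpha|^2}|\alpha|^{2\bar n}/(\pi\bar n!)$ of each atom concentrates on oscillations of amplitude $\sqrt2\,\tilde\eta_0/k_0$ with a uniform phase. The relative coordinate then satisfies
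\begin{equation}
k_0^2\int_0^tz^2(s)\,ds=2\tilde\eta_0^2t\,(1-\cos\varphi)(1+\Sigma\cos\psi),\qquad\Sigma=\frac{\sin\nu t}{\nu t},
\end{equation}
with independent uniform angles $\varphi$ and $\psi$. Averaging over $\varphi$ gives
\begin{equation}\label{fock}
P_-=\int_0^{2\pi}\frac{d\psi}{2\pi}\,e^{-y}I_0(y),\qquad y=\mu_z\tau\,(1+\Sigma\cos\psi),
\end{equation}
where $I_0$ is a modified Bessel function. For fast motion ($\Sigma=0$), the population decays as $\tau^{-1/2}$, whereas Eq.~(\ref{DBM}) gives $e^{-\mu_z\tau}$.

\subsection{Thermal states}

Finally, let both atoms be in the same thermal state, with mean phonon number $\bar n$ in each direction, and take the same two limits. Each component of $k_0\br(s)$ is a Gaussian process with covariance $2\tilde\eta_0^2\cos\nu(s-s')$. On $[0,t]$ this kernel has rank two, with eigenvalues $\tilde\eta_0^2t\,(1\pm\Sigma)$. The Gaussian integral yields
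\begin{equation}\label{thermal}
P_-=\prod_{u=x,y,z}\Big[(1+\mu_u\tau)^2-\mu_u^2\tau^2\,\frac{\sin^2\nu t}{(\nu t)^2}\Big]^{-1/2}.
\end{equation}
This formula describes the whole crossover from slow to fast motion. It reduces to Eq.~(\ref{ground}) for $\nu t\to0$, and to $\prod_u(1+\mu_u\tau)^{-1}$ for $\nu t\to\infty$. The decay remains algebraic for fast motion because the oscillation averages over the phase of each orbit but not over its amplitude. For thermal atoms, a Debye-Waller factor in the rates therefore gives only the initial slope in either limit. Equations~(\ref{ground}), (\ref{fock}) and (\ref{thermal}) do not depend on $\Delta$ or on its cutoff.

\section{Conclusions}

We have obtained a master equation, Eq.~(\ref{ME}), for the internal state of atoms whose motion is quantized and correlated with that state. Its error at every order obeys the explicit bound~(\ref{main}), whatever the initial state, the quantum statistics and the trap frequencies. The expansion parameter is small if either the trap is tight or the observation time is short compared with $1/\omega_R$. The lowest order justifies averaging over classical trajectories, of which frozen positions are a special case, and the higher orders add recoil and dipole forces systematically.

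The results have limits. They take the Markovian elimination of the field for granted, and they give no control when both $\eta_0$ and $\omega_RT$ are of order one or larger, as can happen on narrow lines. The bounds refer to finite times and finite $N$, with worst-case constants, so they do not replace quasiparticle theories of infinite arrays~\cite{Nie26}. Close encounters between atoms are bounded but not resolved. Finding error bounds that are uniform in time for driven steady states remains an open problem.

\end{document}
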